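\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[textwidth=6in,textheight=9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uN}{u_{BJ}^{N}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title[Unknotting with nearly minimal diagrams]
{The Bernhard-Jablan Conjecture fails for nearly minimal diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $N$ there is a nontrivial knot $K$, of unknotting number at most $4$, such that no crossing change in any diagram of $K$ with at most $c(K)+N$ crossings lowers the unknotting number. The case $N=0$ is the failure of the Bernhard-Jablan Conjecture, discovered by Brittenham and Hermiller.
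\end{abstract}

\maketitle

\section{Introduction}

The unknotting number $u(K)$ of a knot $K$ is the least number of crossing changes that turn $K$ into the unknot. It is hard to compute because the definition does not say which diagrams to use. Bleiler \cite{Bl} and Nakanishi \cite{Na} showed that one cannot always make all of the changes in a single diagram with the minimal number $c(K)$ of crossings. Bernhard \cite{Be} and Jablan \cite{Ja} conjectured that at least the first change can be made in such a diagram. This would give a recursive algorithm for $u(K)$.

Brittenham and Hermiller \cite{BH1} disproved the conjecture, by showing that it fails for one of four knots. Lee \cite{Lee1,Lee2} has since shown that $13n3370$ and $13n1587$ are counterexamples, and others arise from the failure of additivity of unknotting number \cite{BH2}. These results concern minimal diagrams only. They leave open an obvious repair, which would restore the algorithm: allow a fixed number of extra crossings.

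For a nontrivial knot $K$, let the \emph{excess} $\ex(K)$ be the least $N$ for which some diagram of $K$ with at most $c(K)+N$ crossings has a crossing whose change lowers the unknotting number. The Bernhard-Jablan Conjecture asserted that $\ex(K)=0$ for all $K$.

\begin{question}\label{q:main}
Is $\ex(K)$ bounded, or at least bounded by a function of $u(K)$?
\end{question}

Our main result is that it is not.

\begin{theorem}\label{thm:fail}
For every $N\ge0$ there is a nontrivial knot $K$ with $u(K)\le4$ such that every knot obtained by changing one crossing, in any diagram of $K$ with at most $c(K)+N$ crossings, has unknotting number at least $u(K)$.
\end{theorem}

Since each knot has finite excess, there are infinitely many such knots for every $N$. It also follows that no fixed number of Reidemeister moves, applied to the minimal diagrams, will always expose a useful crossing.

As in \cite{BH1}, the proof narrows the failure down without naming the knot. Let $\uN(K)$ be the least length of a sequence $K=K_0,K_1,\dots,K_\ell$ ending in the unknot, in which $K_{i+1}$ is obtained by a crossing change in a diagram of $K_i$ with at most $c(K_i)+N$ crossings. For $N=0$ this is the weak Bernhard-Jablan unknotting number of \cite{BH1}, which is finite. In Section~\ref{sub:knots} we construct knots $B(n)$ and $K(n,k)$, for $n,k\ge1$, with the following properties.

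\begin{theorem}\label{thm:example}
Fix $N\ge0$.
\begin{enumerate}[(a)]
\item $u(K(n,k))\le4$ for all $n$ and $k$.
\item For each $n$, we have $\uN(K(n,k))\ge 2+u(B(n))$ for all sufficiently large $k$.
\item $\uN(B(n))\ge3$ for all sufficiently large $n$.
\item For $n$ sufficiently large, and then $k$ sufficiently large, at least one $K\in\{B(n),K(n,k)\}$ satisfies $u(K)\le4$ and $u(K)<\uN(K)$.
\end{enumerate}
\end{theorem}

Part (d) follows from the other three. If $u(B(n))\le2$, then (c) shows that $B(n)$ will do. Otherwise (b) gives $\uN(K(n,k))\ge5$, and (a) shows that $K(n,k)$ will do. Theorem~\ref{thm:fail} follows from (d): if every nontrivial knot with $u\le4$ had excess at most $N$, then induction on $u$ would give $\uN=u$ for all of these knots.

The idea behind (a) is to insert two long, opposite twist regions in a band, and then to change four crossings lying between them. This wastes many crossings. For (b) and (c) we show that nearly minimal diagrams of a highly twisted knot leave no room for such waste. We do not classify these diagrams, and we make no use of a computer. Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:future} lists what they leave open.

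Several ingredients adapt earlier ideas. The growth of crossing number under twisting is studied in \cite{BM}. Our bound for it uses the categorified projector of \cite{CK,Ro}, and passes from Khovanov homology to twisted Floer homology in the manner of \cite{LS}; twisting in a single band is treated in \cite{Wa}. The structure of diagrams of bounded genus comes from \cite{Br,St}, and linking numbers of lifts of a knot appear in \cite{KL}.

\section{The proof of Theorem~\ref{thm:fail}}\label{sec:proof}

\subsection{The knots}\label{sub:knots}

We read braids from top to bottom, and in $\sigma_i$ the strand coming from the upper left passes over. Put
\[
w_0=\sigma_1^{-1}\sigma_2\sigma_1^{-1}\sigma_3^{-1},\qquad w=w_0\,\sigma_2^{2n}.
\]
Draw four vertical strands, in positions $1,2,3,4$. From top to bottom they carry the braid $w$, a \emph{middle part} with no braiding, the braid $w^{-1}$, and one more crossing $\sigma_3^{-1}$.

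Join the bottoms of positions $3$ and $4$ to their tops by two nested \emph{return arcs} on the right. Call the region between position $4$ and the inner return arc the \emph{inner face}.

Continue the bottoms of positions $1$ and $2$ as the two edges of a flat \emph{band}. The band turns left, rises to the level of the middle part, and then runs horizontally to the right. It passes under the strands in positions $1,2$ and over those in positions $3,4$, and it ends on the inner return arc. Delete the short piece of that arc between the two edges. The upper horizontal edge is the one that comes from position $2$.

It remains to close off the tops of positions $1$ and $2$.
\begin{itemize}
\item For $B(n)$, join them by a cap.
\item For $K(n,k)$, continue them upward as a band through a twist region of $2k$ positive crossings. Then lead the band to the right across both return arcs, with one edge passing over both and the other under both, and cap it off in the inner face.
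\end{itemize}

Tracing the strands shows that these are knots. The two edges of the band are oppositely oriented, and both return arcs may be oriented upward. Positions $2$ and $3$ of the middle part are then both oriented downward. The knot passes, in this cyclic order, through
\begin{equation}\label{eq:order}
\sigma_2^{2n},\ \ \sigma_2^{-2n},\ \ \text{the upper edge},\ \ \sigma_2^{2n},\ \ \sigma_2^{-2n},\ \ \text{the lower edge}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:example}(a)]
In the diagram of $K(n,k)$, let $E_+$ be the edge of the band that passes over the return arcs, and let $E_-$ be the other edge. Insert $2k$ negative crossings in the horizontal band just to the left of the four vertical strands, and $2k$ positive crossings just to their right. The band passes wholly over or wholly under each strand, so the knot is unchanged.

Now change one crossing on each of the four strands, so that all four pass under $E_+$ and over $E_-$. The braid $w$ can slide down between $E_+$ and $E_-$, and it cancels $w^{-1}$. The twist region at the top can then slide along positions $1,2$, through the same gap, and it cancels the $2k$ negative crossings.

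Consider the parts of $E_\pm$ that run from the cap to the remaining twist region. The arc $E_+$ crosses itself once and passes over everything else, and $E_-$ crosses itself once and passes under everything else. So both may be redrawn along any paths with the same endpoints. These endpoints lie in the inner face, and we redraw the arcs inside it. The band now retracts and its twist region unwinds. What is left is the closure of a one-crossing $2$-braid, which is the unknot.
\end{proof}

To \emph{cut} a knot at a twist region is to replace the region by a cap and a cup, so that no strand passes through it. Write $\Sigma(L)$ for the double branched cover of a link $L$, and put $d(J)=\dim H_1(\Sigma(J);\F_3)$ for a knot $J$.

\begin{lemma}\label{lem:color}
Cutting $B(n)$ at $\sigma_2^{2n}$ and at $\sigma_2^{-2n}$ gives a link of two components, one of which has $d\ge2$.
\end{lemma}

\begin{proof}
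One component is formed by positions $2,3$ of the middle part. We delete it and exhibit Fox $3$-colorings of the other. The crossing $\sigma_i$ sends the colors $(a,b)$ above it to $(-a-b,a)$ below it, and $\sigma_i^{-1}$ sends them to $(b,-a-b)$. The following are colorings.
\[
\begin{array}{c|c|c|c|c}
\text{above }w_0&\text{below }w_0&\text{above }w_0^{-1}&\text{below }w_0^{-1}&\text{right ends of the edges}\\
&&&&\text{(upper, lower)}\\ \hline
(1,1,2,2)&(0,2,2,0)&(0,2,2,0)&(1,1,2,2)&(2,2)\\
(0,0,0,0)&(0,0,0,0)&(0,0,0,1)&(1,0,1,0)&(0,2)
\end{array}
\]
With the constant coloring they span a space of dimension $3$, so $d\ge2$.
\end{proof}

\subsection{Twisting templates}\label{sub:templates}

A \emph{template} $\T$ is a knot $J$ together with disjoint disks $\Delta_1,\dots,\Delta_r$, where $r\ge0$, each meeting $J$ transversely in two points. Put $C_i=\partial\Delta_i$. A disk is \emph{parallel} or \emph{antiparallel} according to the directions of the two strands through it. For $m\in\Z^r$, let $J(m)$ be the result of inserting $m_i$ full twists at $\Delta_i$, where $m_i>0$ gives positive crossings. With $\|m\|=\sum|m_i|$ we have
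\begin{equation}\label{eq:upper}
c(J(m))\le2\|m\|+O(1).
\end{equation}
We draw $J$ so that each disk lies across two vertical strands in a small box. Changing a crossing $x$ of such a diagram gives a template $\T^x$ with the same disks.

We say that $\T$ \emph{presents} a sequence of knots $(K_j)$ if $K_j=J(m(j))$ and each $m_i(j)$ tends to $+\infty$ or to $-\infty$. This gives each disk a sign. We pass to subsequences freely, and $O(1)$ denotes a quantity bounded independently of $j$.

Let $Y$ be the result of $0$-surgery on all of the $C_i$. It is a connected sum of $r$ copies of $S^1\times S^2$, and $\pi_1(Y)$ is free on generators dual to the disks. Call two pairs $(Y,J)$ \emph{equivalent} if they become homeomorphic after adding $S^1\times S^2$ summands away from the knots. Call $\T$ \emph{reduced} if the link $L=J\cup C_1\cup\dots\cup C_r$ is non-split. Discarding the circles that are split from $J$ makes $\T$ reduced, and changes neither $J(m)$ nor the equivalence class of $(Y,J)$.

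\begin{lemma}\label{lem:sleeve}
Let $\T$ be reduced, and let $X$ be the exterior of $L$. The circles $C_i$ are contained in disjoint submanifolds $U_1,\dots,U_t$ of $S^3\setminus J$, called \emph{sleeves}, each containing at least one circle, such that:
\begin{enumerate}
\item $\partial U_h$ is a JSJ torus or a boundary torus of $X$, and its outside in $S^3$ is a solid torus, with meridian $f_h$;
\item the longitudes of the circles in $U_h$ are joined to curves of slope $f_h$ by disjoint annuli in $X\cap U_h$;
\item the JSJ piece of $X$ just outside $U_h$ is hyperbolic, or is Seifert fibered with fiber different from $f_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $L$ is non-split, $X$ is irreducible and the pairs of pants $\Pi_i=\Delta_i\cap X$ are incompressible. Make them meet the JSJ tori minimally. An essential curve in $\Pi_i$ is parallel to a meridian $\mu$ of $J$ or to the longitude of $C_i$. The two kinds are not homologous, even up to sign, since the longitude has class $0$ or $\pm2\mu$ in $H_1(X)$. Recall also that hyperbolic pieces contain no essential annuli, and that essential annuli in the Seifert pieces of $X$ are vertical.

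Let $Q$ be the piece containing $\partial N(C_i)$. Unless $Q$ is Seifert fibered with the longitude of $C_i$ as fiber, take $U=N(C_i)$. In the remaining case $\Pi_i\cap Q$ consists of vertical annuli, so $Q$ does not meet $\partial N(J)$. Let $T$ be the boundary torus of $Q$ that separates it from $J$, and let $U$ be the side of $T$ containing $Q$. The curves of $\Pi_i\cap T$ are fibers, and the innermost one bounds a subdisk of $\Delta_i$ outside $U$. This gives (1), and (3) holds because adjacent Seifert pieces have different fibers.

If $C_l\subset U$, then $\Pi_l$ meets $T$ in curves of the same slope, so its outermost part is an annulus from $C_l$ to $T$. This gives (2). The annulus is vertical in each piece that it crosses, so it lies in $Q$, and $C_l$ leads to the same sleeve $U$. Hence any two sleeves are equal or disjoint.
\end{proof}

Let $Z$ be the exterior of $J$ with the sleeves removed, and let $m(U_h)$ be the sum of the $m_i$ over the circles in $U_h$. By (2), the exterior of $J(m)$ is obtained by regluing each $U_h$ to $Z$ with $m(U_h)$ Dehn twists along $f_h$. So $J(m)$ depends only on the numbers $m(U_h)$. Also by (2), $0$-surgery on any one circle in $U_h$ turns $U_h$ into a solid torus with meridian $f_h$, in which the other circles bound disjoint disks.

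Call a presentation \emph{clean} if no sleeve contains circles of both signs. Each sleeve then has a sign, and $|m(U_h)|\to\infty$.

\begin{lemma}\label{lem:rigid}
Suppose that $(K_j)$ has a clean presentation by a reduced template $\T$, and let $j$ be large. If $r\ge1$, then $K_j$ is nontrivial. If $\widetilde\T$ is a second such template, then there is a homeomorphism $(S^3,J(m))\to(S^3,\widetilde J(\widetilde m))$ that carries $Z$ to $\widetilde Z$, sleeves to sleeves of the same sign, and the slopes $f_h$ to the corresponding slopes. In particular $(Y,J)$ and $(\widetilde Y,\widetilde J)$ are equivalent.
\end{lemma}

\begin{proof}
Each $U_h$ is a solid torus or the exterior of a nontrivial knot. Let $Q$ be the piece just outside it.

If $U_h$ is a solid torus, then $Q$ is Dehn filled along a slope that tends to infinity. By Thurston's Dehn filling theorem \cite{Th}, a hyperbolic $Q$ stays hyperbolic. The lengths of the cores of the fillings tend to zero, those of the other closed geodesics stay bounded below, and the shapes of the remaining cusps converge. By (3), a Seifert fibered $Q$ acquires a singular fiber whose order tends to infinity.

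If $U_h$ is a knot exterior, then $\partial U_h$ remains a JSJ torus. The longitude of $U_h$ becomes \emph{long} in $Q$, meaning that its normalized length in the cusp, or its intersection number with the fiber, tends to infinity.

This describes the JSJ decomposition of the exterior of $K_j$, and shows that $K_j$ is nontrivial if $r\ge1$.

Any other JSJ torus $T$ also cuts off a knot exterior on the side away from $K_j$, and we claim that its longitude does not become long. This is clear if $T$ lies in a sleeve, or if no circle lies beyond $T$. If $T$ is interior to $Z$ and $C_i$ lies beyond $T$, then $\Pi_i$ crosses $T$. By (3) it does so in curves parallel to $\mu$. The piece on the near side of $T$ is then Seifert fibered with fiber $\mu$, which meets the longitude once.

So $Z$ can be recovered from $K_j$. Delete neighborhoods of the very short geodesics and of the singular fibers of very large order, and delete everything beyond the tori with very long longitudes. Uniqueness of the JSJ decomposition, of the hyperbolic metrics and of the fibrations now gives an orientation-preserving homeomorphism carrying $Z$ to $\widetilde Z$. It respects the slopes $f_h$, since $f_h$ is the only slope on $\partial U_h$ whose class in $H_1(Z)$ is a multiple of $\mu$. By (3), only finitely many maps on $H_1(\partial U_h)$ can occur. Hence the numbers $m(U_h)$ of corresponding sleeves differ by $O(1)$, and have the same sign.
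\end{proof}

\subsection{Counting positive crossings}\label{sub:positive}

The next result says that \eqref{eq:upper} is sharp for positive antiparallel twisting.

\begin{proposition}\label{prop:sharp}
Let $\T$ be a reduced template whose disks are antiparallel. There is a constant $C$ such that, whenever all $m_i\ge C$, every diagram of $J(m)$ has at least $2\|m\|-C$ positive crossings.
\end{proposition}

We first need an estimate in Heegaard Floer homology over $\F_2$.

\begin{lemma}\label{lem:floer}
Let $M$ be a compact oriented $3$-manifold bounded by $r$ tori, with bases $(\alpha_i,\lambda_i)$ for their homology. Suppose that the filling $M(\lambda_1,\dots,\lambda_r)$ contains no non-separating sphere. Then for odd $a\to\infty$,
\[
\dim\HF\bigl(M(\alpha_1+a\lambda_1,\dots,\alpha_r+a\lambda_r)\bigr)\ge a^r-O(a^{r-1}).
\]
\end{lemma}

\begin{proof}
We use two known results.

First, $\HF$ of a closed $3$-manifold with Novikov coefficients $\Lambda_\omega$ vanishes only if there is an embedded sphere on which $\omega$ is nonzero \cite[Section~3]{AL}.

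Second, for slopes $\alpha,\lambda$ at distance one on a torus, there is an exact triangle relating $\HF$ of the $\alpha$ filling, $\HF$ of the $\alpha+a\lambda$ filling, and $\HF$ of the $\lambda$ filling twisted by $\F_2[\Z/a]$ along its core \cite[Section~9]{OS1}, \cite{HM}. This triangle, like the ordinary surgery triangle, holds with additional twisting along curves in $M$. Indeed, such twisting can be recorded on the Heegaard curves common to the three diagrams, and those curves take no part in the local calculation that proves exactness.

For $0\le i\le r$, fill the first $i$ tori along $\alpha_l+a\lambda_l$ and the rest along $\lambda_l$. Twist by $\F_2[\Z/a]$ along each of the last $r-i$ cores, and let $h_i$ be the dimension of the resulting $\HF$.

By the first result, $\HF(M(\lambda_1,\dots,\lambda_r))$ is nonzero with coefficients in $\F_2(t_1,\dots,t_r)$, where $t_l$ records the $l$th core. By semicontinuity it is nonzero for every value of the $t_l$ in $\overline{\F}_2^{\,\times}$. Since $a$ is odd, the coefficients for $h_0$ split over $\overline{\F}_2$ into $a^r$ such specializations. Thus $h_0\ge a^r$.

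By the triangle, $|h_i-h_{i-1}|$ is at most the dimension of the group in which the $i$th slope is $\alpha_i$. Apply the ordinary triangle $a$ times at each of the first $i-1$ tori. This bounds that dimension by a sum of $(a+1)^{i-1}$ dimensions of groups that come from a fixed finite set of manifolds, with coefficient modules of dimension $a^{r-i}$. So $|h_i-h_{i-1}|=O(a^{r-1})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We may assume $r\ge1$. We use Bar-Natan's complexes for tangles over $\F_2$, with delooping and Gaussian elimination \cite{BN1,BN2}. Let $\one$ be two vertical strands, let $e$ be the cap-cup tangle, and write vertical stacking as a product. Let $\langle R_1,\dots,R_r\rangle$ be the Khovanov complex obtained by putting the complex $R_i$ in the $i$th box. All of our complexes are bounded above and finite in each degree, so the filtrations used below converge.

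The complex of a twist region is $e\to\dots\to e\to\one$ or its reverse. It has one $e$ for each crossing, and each map $e\to e$ is the sum of a dot on the cap and a dot on the cup. For $2m_i$ positive antiparallel crossings it is the first of these, with $\one$ in degree $2m_i$. Let
\[
P=(\,\cdots\to e\to e\to\one\,),\qquad\text{with $\one$ in degree $0$}.
\]
Then $eP\simeq0$ \cite{CK,Ro}.

If $\langle P,\dots,P\rangle$ has homology in some degree $i_0$, then the Khovanov homology of $J(m)$ is nonzero in degree $2\|m\|+i_0$ once all $m_i$ are large. The Khovanov complex of a diagram vanishes in degrees above its number of positive crossings, so the proposition follows. We therefore suppose that $\langle P,\dots,P\rangle$ is acyclic, and derive a contradiction.

\smallskip
\emph{Step 1. If $R_1,\dots,R_r$ are bounded and $R_ie\simeq0$, then $\langle R_1,\dots,R_r\rangle$ is acyclic.}

Replacing $R_i$ by $R_iP$ does not change the homology, since $P/\one$ is built from copies of $e$. Each $R_i$ is built from finitely many copies of $\one$ and $e$. So $\langle R_1P,\dots,R_rP\rangle$ has a finite filtration in which each quotient is a shift of $\langle P,\dots,P\rangle$ or has a factor $eP$. All of these are acyclic.

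\smallskip
\emph{Step 2. A family of links with small Khovanov homology.}

Let $O$ be the tangle consisting of $\one$ and a loop encircling both strands. Putting $O$ in every box gives $L$. The tangle $O$ consists of two opposite clasps side by side, so its complex is the $3\times3$ tensor product of $\one\to e\to e$ and $e\to e\to\one$. One of the nine terms contains a circle. Deloop it, and cancel its two summands against the two adjacent terms. No new differentials arise, and there remains
\[
\one\to e\to e\oplus e\to e\to\one,
\]
where each component of the two middle maps is the sum of the two dots. After a change of basis this is a direct sum $A\oplus A'$ of the complexes $\one\to e\to e$ and $e\to e\to\one$, in some order. Each of $Ae$ and $A'e$ is equivalent to a single $e$.

Let $\xi\colon O\to O$ be the sum of a dot on the loop and a dot on the left strand. In $Oe$ the loop is split off. So $Oe\simeq e\oplus e$, with quantum degrees differing by $2$, and one off-diagonal component of $\xi$ is an isomorphism. Name the summands so that this is the component $A\to A'$. Its cone $R$ is bounded and satisfies $Re\simeq0$.

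Let $F_a$ be obtained from $O$ by joining the loop to the left strand by a small band with $a$ half twists. Its complex consists of a chain $O\xrightarrow{\xi}\cdots\xrightarrow{\xi}O$ of $a$ copies of $O$, with one copy of $F_0$ at an end. Replace the $l$th copy of $O$ by $A_l\oplus A'_l$. This introduces only differentials that skip forward along the chain. Now group $A_l$ with $A'_{l+1}$. We obtain a filtration whose quotients are $a-1$ shifts of $R$, and one shift of each of $A$, $A'$ and $F_0$.

Let $L_a$ be the link with $F_a$ in every box. By Step 1, all but $(a+2)^r-(a-1)^r$ quotients of the product filtration are acyclic, and the others have bounded dimension. Hence
\[
\dim Kh(L_a)=O(a^{r-1}).
\]

\smallskip
\emph{Step 3. The contradiction.}

Remove from $S^3$ a small ball around the twisted band in each box, and let $M$ be the double branched cover of what remains. For suitable bases, $\Sigma(L_a)=M(\alpha_1+a\lambda_1,\dots,\alpha_r+a\lambda_r)$ and $\Sigma(L)=M(\lambda_1,\dots,\lambda_r)$. The double branched cover of a non-split link contains no non-separating sphere \cite{HN}. We also have $\dim Kh(L_a)\ge\dim\HF(\Sigma(L_a))$ \cite{OS2}. So Lemma~\ref{lem:floer} contradicts Step 2.
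\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}(b)}\label{sub:b}

Suppose that $J$ is null-homotopic in $Y$, and let $\hat J$ be one of its lifts to the universal cover. Every compact subset of this cover lies in a punctured $3$-sphere, so lifts have knot types and linking numbers. Put
\[
\beta(\T)=u(\hat J)+\frac12\sum_{g\in\pi_1(Y)\setminus\{1\}}|\lk(\hat J,g\hat J)|.
\]
This depends only on the equivalence class of $(Y,J)$. A crossing change of $J$ has one of two effects. Either it changes one crossing of $\hat J$ and no linking number, or it preserves the knot type of $\hat J$ and changes the linking numbers with $g\hat J$ and $g^{-1}\hat J$ by one, for a single pair $g^{\pm1}$. Therefore
\begin{equation}\label{eq:beta}
\beta(\T^x)\ge\beta(\T)-1.
\end{equation}

\begin{proposition}\label{prop:beta}
Let $\T$ present $(K_j)$, with all disks antiparallel and positive, and with $J$ null-homotopic in $Y$. Then $\uN(K_j)\ge\beta(\T)$ for all large $j$.
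\end{proposition}

\begin{proof}
We show by induction on $\ell$ that if $\uN(K_j)=\ell$ for infinitely many $j$, then $\beta(\T)\le\ell$. We may assume that $\T$ is reduced. The presentation is clean, since all signs agree. If $\ell=0$, then Lemma~\ref{lem:rigid} gives $r=0$, so $J$ is the unknot and $\beta(\T)=0$.

Let $\ell>0$. Choose a diagram $D_j$ of $K_j$ with $c\le c(K_j)+N$ crossings, and a crossing $x_j$ whose change gives a knot $K'_j$ with $\uN(K'_j)=\ell-1$. After untwisting nugatory crossings we may assume that $D_j$ has none. Let $c_\pm$ count its positive and negative crossings, and let $s$ count its Seifert circles.

By \eqref{eq:upper} and Proposition~\ref{prop:sharp}, $c_-=O(1)$. The genus $g(K_j)$ is bounded, by Seifert's algorithm applied to the template. Bennequin's inequality $c_+-c_--s\le2g(K_j)-1$ \cite{Bq} then gives $c-s=O(1)$.

Every Seifert circle meets at least two crossings, and the sum over all circles of (number of crossings met)${}-2$ is $2(c-s)$. So only boundedly many crossings meet a circle that meets three or more. A circle that meets exactly two crossings has both on the same side, as neither is nugatory, and so it bounds a bigon. Hence $D_j$ consists of boundedly many antiparallel twist regions.

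Subdivide these regions at $x_j$ and at the negative crossings. Along a subsequence the regions are arranged in a fixed way, and the length of each is constant or tends to infinity with constant parity. This gives a template $\widetilde\T$ presenting $(K_j)$, with positive antiparallel disks, and a fixed crossing $x$ such that $\widetilde\T^x$ presents $(K'_j)$.

By Lemma~\ref{lem:rigid}, applied after discarding split circles, $\widetilde J$ is null-homotopic in $\widetilde Y$ and $\beta(\widetilde\T)=\beta(\T)$. Induction and \eqref{eq:beta} give $\beta(\T)\le\beta(\widetilde\T^x)+1\le\ell$.
\end{proof}

For fixed $n$, the knots $K(n,k)$ are presented by a template with one positive antiparallel disk, lying across the twist region of $2k$ crossings. The knot $J$ is null-homotopic in $Y=S^1\times S^2$. Cutting at this region gives the union of $B(n)$ and an unknot encircling the two return arcs, with linking number $\pm2$. The lift $\hat J$ is the connected sum of these two components. It has linking number $\pm2$ with each of its two neighbors, and is split from the other lifts. So $\beta(\T)=u(B(n))+2$, and part (b) follows. \qed

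\subsection{Parallel twisting}\label{sub:parallel}

In this subsection all disks are parallel. Each $C_i$ then links $J$, so all templates are reduced. Normalize the Jones polynomial by
\[
q^2V(L_+)-q^{-2}V(L_-)=(q-q^{-1})V(L_0),\qquad V(\text{unknot})=\delta=q+q^{-1}.
\]
At $q=1$ its value is $2^{|L|}$, where $|L|$ is the number of components.

In the Temperley--Lieb algebra a positive crossing is $\sigma=q-e$, with $e^2=\delta e$. So $\sigma=qS_+-q^{-1}S_-$ for the idempotents $S_-=e/\delta$ and $S_+=1-S_-$. Hence
\begin{equation}\label{eq:expand}
V(J(m))=q^{-4\sum m_i}\sum_{\epsilon\in\{\pm1\}^r}q^{2\sum\epsilon_im_i}\,V_\epsilon(q),
\end{equation}
where the rational function $V_\epsilon$ is obtained by putting $S_{\epsilon_i}$ in the $i$th box. Given a presentation, let $V^+$ be the $V_\epsilon$ in which $\epsilon_i$ is the sign of $\Delta_i$, and let $V^-$ be the one with the opposite signs. For fixed real $q>1$,
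\begin{equation}\label{eq:growth}
V(K_j)(q^{\pm1})=q^{2\|m\|\mp4\sum m_i}\bigl(V^\pm(q^{\pm1})+o(1)\bigr).
\end{equation}

Call the presentation \emph{tight} if neither $V^+$ nor $V^-$ is identically zero. In that case, for a suitable $q>1$, the product $|V(K_j)(q)V(K_j)(q^{-1})|$ is comparable to $q^{4\|m\|}$. By \eqref{eq:expand}, this product is $O(q^{4\|m'\|})$ whenever $K_j=J(m')$. It follows that \emph{a tight presentation is clean}, since otherwise twisting could be cancelled within a sleeve.

\begin{lemma}\label{lem:braid}
Let $\T$ be a tight presentation of $(K_j)$. Let $K'_j$ be obtained by a crossing change in a diagram of $K_j$ with at most $c(K_j)+N$ crossings. Along a subsequence, there are a tight presentation $\widetilde\T$ of $(K_j)$ and a crossing $x$ such that $\widetilde\T^x$ presents $(K'_j)$. Moreover $\widetilde V^\pm$ equals $V^\pm$ up to a power of $q$.
\end{lemma}

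\begin{proof}
The HOMFLY polynomial, with $z=q-q^{-1}$, has an expansion like \eqref{eq:expand}. Its leading coefficient specializes to $V^+/\delta$, so it is nonzero. Hence the $z$-degree for $K_j$ is $2\|m\|+O(1)$. Morton's inequality $\deg_z\le c-s+1$ \cite{Mo} and \eqref{eq:upper} show that the given diagram has a bounded number $s$ of Seifert circles. By Vogel's algorithm \cite{Vo}, boundedly many Reidemeister II moves turn it into a closed $s$-strand braid, retaining the chosen crossing. The braid word $b$ has length $|b|\le2\|m\|+O(1)$. We may assume that $s$ is constant.

For real $q>0$, let $e_i$ act on $(\mathbb{C}^2)^{\otimes s}$ by the usual self-adjoint Temperley--Lieb operators, and put $\rho_q(\sigma_i)=q-e_i$. The Jones polynomial of the closure of $b$ is $q^{-2\operatorname{wr}(b)}$ times the trace of $\rho_q(b)$ against a fixed diagonal matrix \cite{Tu}. Fix $q>1$ as above. Then
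\begin{equation}\label{eq:norm}
\|\rho_q(b)\|\,\|\rho_{1/q}(b)\|\ge\kappa\, q^{4\|m\|}
\end{equation}
for a constant $\kappa>0$.

In both representations each letter $\sigma_i^{\pm1}$ is self-adjoint of norm $q$. It attains its norm exactly on $\ker e_i$ in one representation, and exactly on $\operatorname{im}e_i$ in the other. The relation $e_ie_{i\pm1}e_i=e_i$ shows that $\operatorname{im}e_i$ meets each of $\operatorname{im}e_{i\pm1}$ and $\ker e_{i\pm1}$ trivially. It also meets $\ker e_i$ trivially.

Say that two letters \emph{conflict} if they are different and their indices differ by at most one. By the last paragraph, the product of two conflicting letters has norm at most $\theta q^2$ in at least one of the representations, where $\theta<1$ is a constant.

Divide $b$, from left to right, into maximal segments without conflicts. The letters within a segment commute, and one of them conflicts with the first letter of the next segment. So if there are $p$ segments, we may reorder every other segment to create $\lfloor p/2\rfloor$ disjoint adjacent conflicting pairs. The left side of \eqref{eq:norm} is then at most $q^{2|b|}\theta^{\lfloor p/2\rfloor}$. Thus $p$ is bounded, and after commuting letters $b$ is a product of boundedly many powers of generators.

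Subdivide at the chosen crossing and pass to a subsequence. This gives $\widetilde\T$ and $x$, with $\|\widetilde m\|\le\|m\|+O(1)$. Comparing \eqref{eq:growth} for the two templates shows first that $\widetilde\T$ is tight. It then shows that the exponents of $q$ differ by constants, which gives the last claim.
\end{proof}

Call a template \emph{cyclic} if $r\ge1$ and, after renumbering, $J$ meets the disks in the cyclic order $\Delta_1,\dots,\Delta_r,\Delta_1,\dots,\Delta_r$. The class of $J$ in $\pi_1(Y)$ is a positive word containing each generator twice. So $\T$ is cyclic exactly when this class is a nontrivial square. This condition depends only on the equivalence class of $(Y,J)$.

In a cyclic template, the two arcs of $J$ that run from one disk to the next form a \emph{gap}. A gap between disks of opposite signs is a \emph{junction}. A crossing is \emph{active} if there are exactly two junctions and the crossing has one strand in each.

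\begin{lemma}\label{lem:junction}
For a cyclic template, $V^\pm(1)=0$ if and only if both signs of disk occur. Suppose that they do. Then changing a crossing $x$ does not change the derivatives $(V^\pm)'(1)$ unless $x$ is active, in which case it changes each by $\pm3$. The sign of this change is reversed if the sign of $x$ is reversed. It is also reversed if one strand of $x$ is moved to the other arc of its gap.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,r\}$, let $J_I$ be $J$ with a half twist added at each disk in $I$. Put $\chi_G(I)=(-1)^{|G\cap I|}$ and $\chi(I)=(-1)^{|I|}$. At $q=1$ we have $S_\pm=(1\pm\sigma)/2$. So $V_\epsilon(1)$ is the Fourier coefficient of the function $I\mapsto2^{|J_I|}$ at $\chi_G$, where $G=\{i:\epsilon_i=-1\}$.

If $|I|$ is even, then $J_I$ is a knot. If $|I|$ is odd, then $J_I$ has two components, each containing one arc of every gap. Thus $2^{|J_I|}=3-\chi(I)$, which proves the first claim.

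Let $J^0$ be the oriented smoothing of $J$ at $x$. Differentiate the skein relation at $q=1$. The derivatives $(V^\pm)'(1)$ for the positive and negative versions of $x$ differ by twice the corresponding Fourier coefficient of $I\mapsto2^{|J^0_I|}$.

Let $H$ be the set of disks passed in going from the gap containing one strand of $x$ to the gap containing the other. For $|I|$ even, $2^{|J_I^0|}=4$. For $|I|$ odd, it is $8$ if the strands of $x$ lie on the same component of $J_I$, and $2$ if they do not. This equals $5+3\eta\chi_H(I)$, where $\eta=\pm1$ is reversed by moving a strand to the other arc of its gap. Altogether,
\[
2^{|J^0_I|}=\tfrac92-\tfrac12\chi(I)+\tfrac32\eta\bigl(\chi_H(I)-\chi_{H^c}(I)\bigr).
\]
Since $G$ is neither empty nor everything, the coefficient at $\chi_G$ vanishes unless $G$ is $H$ or $H^c$. That happens exactly when $x$ is active, and the coefficient is then $\pm\frac32\eta$.
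\end{proof}

Let $\Delta_i,\Delta_l$ be two disks of a cyclic template. Cut $J(m)$ at their two twist regions. This gives a link of two components, and we let $d_{il}$ be the sum of the values of $d$ on the components. Let $Y_{il}$ be obtained by $0$-surgery on $C_i$ and $C_l$, after twisting along all of the other disks as prescribed by $m$.

\begin{lemma}\label{lem:rank}
The number $d_{il}$ depends only on the homeomorphism type of the pair $(Y_{il},J)$.
\end{lemma}

\begin{proof}
The group $\pi_1(Y_{il})$ is free on two generators $a,b$, and $J$ represents $(ab)^2$. Take the cover $\hat Y$ corresponding to the centralizer $\langle ab\rangle$ of this element, and let $\hat J$ be the unique closed component of the preimage of $J$. It is null-homologous mod $2$. So there is a rank one local system over $\F_3$ on $\hat Y\setminus\hat J$ with monodromy $-1$ around meridians. We claim that its first homology has dimension $d_{il}$, whichever such system is chosen.

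The disks $\Delta_i,\Delta_l$ cap off to spheres in $Y_{il}$. Each sphere has one lift that meets $\hat J$, and this lift meets it in two points. These two lifts cut $\hat Y$ into two simply connected pieces, each containing the two arcs of one gap. The twisted homology of a twice-punctured sphere vanishes, and so does that of a ball minus an unknotted arc. By Mayer--Vietoris we may therefore separate the pieces, and cap each off with two such balls. This gives the two components of the cut link, each lying alone in a simply connected manifold that is a union of punctured $3$-spheres. For a knot, the first homology with these coefficients is $H_1(\Sigma;\F_3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}(c)}\label{sub:c}

The knots $B(n)$ are presented by a template $\T_0$ with two parallel disks of opposite signs, lying across $\sigma_2^{2n}$ and $\sigma_2^{-2n}$. By \eqref{eq:order} it is cyclic. Positions $2,3$ of the middle part form one junction, and the two horizontal edges of the band lie on different arcs of the other.

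Change the two crossings of position $3$ with the band. Positions $2$ and $3$ then both pass over the band, so the two twist regions cancel, and \eqref{eq:expand} shows that $V^+=V^-=0$ for the changed template. The two crossings are active, they have opposite signs, and they involve different arcs of the second junction. By Lemma~\ref{lem:junction} their effects add, so
\[
|(V^+)'(1)|=|(V^-)'(1)|=6\qquad\text{for }\T_0.
\]
In particular $\T_0$ is tight. By Lemma~\ref{lem:color} it also has the following property:
\begin{equation}\tag{$*$}
d_{il}\ge2\ \text{ for all large $j$, whenever $\Delta_i$ and $\Delta_l$ have opposite signs.}
\end{equation}

We make two observations.

First, suppose that Lemma~\ref{lem:braid} is applied to a tight cyclic template $\T$ in which both signs occur. Both $\T$ and $\widetilde\T$ are clean, so by Lemma~\ref{lem:rigid} the template $\widetilde\T$ is cyclic and has both signs. Since $V^\pm(1)=0$, the derivatives $(V^\pm)'(1)$ are the same for the two templates. Property $(*)$ also passes from $\T$ to $\widetilde\T$. Indeed, for disks of opposite signs, $Y_{il}$ is obtained from $(S^3,K_j)$ by replacing a positive and a negative sleeve by solid tori with meridians $f_h$. So Lemmas~\ref{lem:rigid} and~\ref{lem:rank} apply.

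Second, changing an active crossing preserves $(*)$. When we cut at two disks of opposite signs, the two junctions lie in different components, so the knot types of the components do not change.

Now suppose that $\uN(B(n))\le2$ for infinitely many $n$. A tight template with $r\ge1$ does not present a sequence of unknots, by \eqref{eq:growth}. Apply Lemma~\ref{lem:braid} to the first crossing change. This gives a cyclic template $\T_1$, for which both derivatives have absolute value at least $3$. So $\T_1$ is tight, and a second crossing change is needed. Applying the lemma again gives a cyclic template $\T_2$, with both signs, that presents a sequence of unknots.

Since $\T_2$ is not tight, one of its derivatives $(V^\pm)'(1)$ is zero. Each of the two crossing changes must therefore have altered that derivative by $3$. So both were active, and $\T_2$ has property $(*)$.

By Lemma~\ref{lem:rigid}, the presentation $\T_2$ is not clean. So there is an annulus in $X$ joining the longitudes of a positive and a negative circle. Make it meet the pairs of pants $\Pi_1,\dots,\Pi_r$ minimally. The curves of intersection are essential in the annulus and have class $\pm2\mu$, so they are parallel to the outer boundaries of the $\Pi_i$. Some two consecutive curves, counting the ends of the annulus, lie on disks $\Delta_i,\Delta_l$ of opposite signs.

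The subannulus between these curves, together with the subdisks that they bound, is a sphere. It meets $J$ in four points and misses the other disks. If we cut $J(m)$ at $\Delta_i$ alone, this sphere meets the resulting knot $J'$ in two points. It exhibits $J'$ as the connected sum of the two components used to define $d_{il}$, so $d(J')=d_{il}$.

But $J(m)$ is the unknot, and $J'$ is obtained from it by replacing one rational tangle by another. Hence $\Sigma(J')$ is a Dehn surgery on a knot in $S^3$, and has cyclic first homology. So $d_{il}\le1$, contradicting $(*)$.

This proves part (c), and completes the proofs of Theorems~\ref{thm:example} and~\ref{thm:fail}. \qed

\section{The road ahead}\label{sec:future}

Theorem~\ref{thm:fail} answers Question~\ref{q:main}, but it falls short of the strongest statements that one could hope for, in three ways.

We have not identified the knots of large excess. Each lies on a shortest unknotting sequence for $B(n)$ or for $K(n,k)$. We expect that $u(B(n))\ge3$ for large $n$, in which case the alternative in Theorem~\ref{thm:example}(d) always holds for $K(n,k)$.

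The proof passes to subsequences, so it gives no rate of growth for the excess. The diagram used for part (a) has $4k$ more crossings than the one we started from, which suggests linear growth. Is there an $\varepsilon>0$ with $\ex(K)\ge\varepsilon\,c(K)$ for infinitely many $K$? Is $\ex(K)/c(K)$ unbounded?

Finally, we do not know whether the bound $u(K)\le4$ can be lowered. Lee's examples \cite{Lee1,Lee2} have $u=2$ and positive excess. For $u=1$, Kohn \cite{Ko} conjectured that the excess is always zero. McCoy \cite{Mc} proved this for alternating knots, and our methods do not decide it in general.

\end{document}
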